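\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}

\title{The asymptotic number of cycles in a graph with restricted cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a finite set of integers with smallest even element $2\ell$ and largest element $k$, and put $a=\lfloor k/\ell\rfloor$. Let $c(L,n)$ be the largest number of cycles in an $n$-vertex graph whose cycle lengths all lie in $L$. Gerbner, Keszegh, Palmer and Patk\'os proved that $c(L,n)=\Theta_L(n^a)$ and asked for the asymptotics. We prove that $c(L,n)=\gamma(L)n^a+O_L(n^{a-1/2})$ for every $L$, where $\gamma(L)$ is given by a variational formula and can be computed to any precision. The exponent of the error term is best possible.

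If $\ell$ divides $k$, then $\gamma(L)$ is algebraic and the error is $O_L(n^{a-1})$. We find $\gamma(L)$ in closed form for several families of sets. On the other hand, we show that in general it is NP-hard to approximate $\gamma(L)$ within any constant factor.
\end{abstract}

\section{Introduction}

Let $L$ be a finite set of integers, each at least $3$. An \emph{$L$-cycle graph} is a simple graph in which the length of every cycle is a member of $L$, and $c(L,n)$ is the largest number of cycles in such a graph on $n$ vertices. Gerbner, Keszegh, Palmer and Patk\'os \cite{GKPP} introduced this function and found its exact value when $L$ has no even element. We therefore assume that $L$ has an even element. Throughout the paper
\[
2\ell \text{ is the smallest even element of } L,\qquad k=\max L,\qquad a=\lfloor k/\ell\rfloor\ge 2 .
\]
The main result of \cite{GKPP} is that $c(L,n)=\Theta_L(n^a)$. Its authors asked for the asymptotic behavior of $c(L,n)$, and whether their construction can be improved.

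Two lines of research are close to these questions. The first is the generalized Tur\'an problem of Alon and Shikhelman \cite{AS}, with all long cycles forbidden. Settling a conjecture of Zhu, Gy\H ori, He, Lv, Salia and Xiao \cite{Zhu}, Zhao and Wang \cite{ZW} determined for large $n$ the maximum number of $q$-cycles in a graph with no cycle longer than $k$, for $4\le q<k$ and for even $q=k\ge6$. Their theorem gives $c(\{3,\dots,2a\},n)\sim\frac{(a-1)!}{2}n^a$ for $a\ge3$.

The second is subgraph counting in sparse classes of graphs. Eppstein \cite{Ep}, Letzter \cite{Le}, Huynh and Wood \cite{HW} and Liu \cite{Liu} obtained orders of magnitude in a variety of classes, with lower bounds that come from repeating pieces of a fixed graph. For even cycles in planar graphs, Cox and Martin \cite{CM} reduced the leading constant to a problem on weighted graphs, which Lv, Gy\H ori, He, Salia, Tompkins and Zhu \cite{Lv} solved. To our knowledge, it was not known for general $L$ whether $c(L,n)/n^a$ converges.

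Our results need a few definitions. A \emph{template} is a graph $F$ with a distinguished set $S\subsetneq V(F)$, called its \emph{core}. The components of $F-S$ are the \emph{cells}, and the neighbors of a cell in $S$ are its \emph{attachments}. A \emph{blow-up} of $F$ replaces each cell by any number of copies, each joined to $S$ in the same way as the original. A template is \emph{admissible} if all its blow-ups are $L$-cycle graphs. A cycle is \emph{full} if it meets exactly $a$ cells. Let $f(F)$ be the number of full cycles, let $s(F)=|V(F)\setminus S|$, and put
\[
\lambda(F)=\frac{f(F)}{s(F)^a},\qquad \gamma(L)=\sup\{\lambda(F): F \text{ is admissible}\}.
\]

\begin{theorem}\label{main}
For every $L$ we have $0<\gamma(L)<\infty$ and
\[
\gamma(L)n^a-O_L(n^{a-1/2})\le c(L,n)\le\gamma(L)n^a+O_L(n^{a-1}).
\]
Moreover, there is a computable constant $K=K(k)$ such that for every $m\ge a$ some admissible template $F$ with at most $Km$ vertices has $\lambda(F)\ge\left(1-\binom a2/m\right)\gamma(L)$.
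\end{theorem}

Admissibility is decidable, so $\gamma(L)$ can be computed to any precision. When $\ell$ divides $k$ it can be computed exactly.

\begin{theorem}\label{alg}
If $\ell$ divides $k$, then $c(L,n)=\gamma(L)n^a+O_L(n^{a-1})$, and $\gamma(L)$ is an algebraic number that can be computed from $L$.
\end{theorem}

The next theorem gives closed forms. Part (a) shows that the construction of \cite{GKPP}, with its multiplicities chosen so as to use all the vertices, is asymptotically optimal for many sets. Part (b) shows that it can be far from optimal. For $\ell=2$ and $a\ge3$, part (b) also follows from \cite{ZW}.

\begin{theorem}\label{values}
\textbf{(a)} We always have $\gamma(L)\ge (a(\ell-1))^{-a}$. Equality holds if $k=a\ell$, $a\ge3$ and $L$ has no even element in $[3\ell,4\ell)$. It also holds if $L=\{2\ell,k\}$ and $k>3\ell$.

\smallskip
\textbf{(b)} If $\ell$ is even and $k=a\ell$, then
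\[
\gamma(L)\le\frac{(a-1)!}{2\,\bigl(1+a(\ell/2-1)\bigr)^a}.
\]
Equality holds if $L$ contains $2\ell,3\ell,\dots,a\ell$.
\end{theorem}

Finally, we show that Theorem~\ref{main} cannot be strengthened in two natural ways. Its error term cannot be reduced, and unless $\mathrm P=\mathrm{NP}$ there is no formula for $\gamma(L)$ that can be evaluated efficiently.

\begin{theorem}\label{sharp}
If $\ell\ge160$ and $L=\{3,2\ell,2\ell+2,2\ell+3,2\ell+4\}$, then
\[
c(L,n)=\frac{2n^2}{(\ell-1)^2}-\Theta_L(n^{3/2}).
\]
\end{theorem}

\begin{theorem}\label{hard}
It is NP-hard to approximate $\gamma(L)$ within any fixed constant factor, even if $a=2$ and the elements of $L$ are given in unary.
\end{theorem}

\section{Arbitrary sets of cycle lengths}

A \emph{passage} in a template is a path of length at least two whose ends are distinct core vertices and whose inner vertices lie in one cell. As cells are connected, any two attachments of a cell are joined by a passage through it. A cycle with at least two core vertices consists of passages and edges of the core. Any other cycle meets at most one cell. Hence admissibility can be decided by inspecting the blow-up with $|S|+1$ copies of each cell.

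\begin{observation}\label{obs}
In an admissible template the following hold.

\textbf{(a)} If a passage has length $j$, then $2j\in L$, and so $j\ge\ell$.

\textbf{(b)} A cycle contains at most $a$ passages and meets at most $a$ cells. A cell has at most $a$ attachments.

\textbf{(c)} A full cycle contains all the attachments of the cells that it meets.
\end{observation}

\begin{proof}
Two copies of a passage form a cycle, which gives (a). As $(a+1)\ell>k$, no cycle in a blow-up has $a+1$ passages. A cell with $a+1$ attachments would give such a cycle through $a+1$ of its copies, so (b) follows. If a full cycle missed an attachment $u$ of one of its cells, we could replace its passage through that cell by two passages that meet at $u$ and run through two new copies. This would again give $a+1$ passages.
\end{proof}

Let $F$ be admissible with $N\le n$ vertices. Take $t=\lfloor(n-|S|)/s(F)\rfloor$ copies of each cell and add isolated vertices. Since $ts(F)\ge n-N$, we obtain
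\begin{equation}\label{low}
c(L,n)\ge t^af(F)\ge\lambda(F)(n-N)^a .
\end{equation}

\begin{construction}[\cite{GKPP}]\label{neck}
Take a cycle of length $k$ and $a$ edge-disjoint subpaths of length $\ell$ on it. Let the interiors of these subpaths be the cells.
\end{construction}

Its blow-ups have cycles of lengths $2\ell$ and $k$ only. Therefore
\begin{equation}\label{g0}
\gamma(L)\ge\gamma_0:=(a(\ell-1))^{-a}.
\end{equation}

For the upper bound we turn an arbitrary $L$-cycle graph into a template, and then sample its cells. The first step is based on the familiar fact that graphs of bounded tree-depth consist largely of interchangeable subtrees; see \cite{NO}. We write $(m)_a=m(m-1)\cdots(m-a+1)$.

\begin{lemma}\label{key}
There is a computable constant $K=K(k)$ with the following property. Let $\gamma_m$ be the maximum of $\lambda(F)$ over the admissible templates with at most $Km$ vertices in which every cell has at most $K$ vertices. Then for all $n$ and all $m\ge a$,
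\[
c(L,n)\le\frac{m^a}{(m)_a}\,\gamma_mn^a+Kn^{a-1}.
\]
\end{lemma}

\begin{proof}
Take an extremal graph, which we may assume has a cycle. Take disjoint copies of its $2$-connected blocks, choose one vertex in each, and identify the chosen vertices. The result is a connected $L$-cycle graph $G$ with at most $n$ vertices and $c(L,n)$ cycles. By a theorem of Dirac \cite{Di1}, a $2$-connected graph with a path of length $p$ has a cycle of length at least $\sqrt p$. Thus every path of $G$ has at most $d=2k^2+1$ vertices.

Fix a depth-first search tree $T$ of $G$. Every edge of $G$ joins a vertex to one of its ancestors. Let $D_v$ consist of $v$ and its descendants. We say that $v$ \emph{realizes} a triple $(x,y,j)$ if $x$ and $y$ are distinct proper ancestors of $v$ that are joined by a path of length $j\ge2$ with all inner vertices in $D_v$. A non-root vertex $v$ is \emph{free} if each triple that it realizes is realized by more than $d$ children of its parent.

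The children of a vertex realize at most $d^3$ triples in total, so at most $d^4$ of them are not free. Delete from $T$ the edge between each free vertex and its parent, and call the vertex sets of the resulting components \emph{bags}. Each bag has at most $b=d^{4d}$ vertices. Apart from the bag of the root, each bag has a free top vertex $v$, and we denote it by $Z_v$.

Define a template $F_G$ as follows. Its core is the whole graph $G$. For each free $v$ it has one cell, a new copy of $G[Z_v]$, which is joined to the proper ancestors of $v$ in the same way as $Z_v$ and to no other vertices.

\begin{claim}\label{adm}
The template $F_G$ is admissible.
\end{claim}

\begin{proof}[Proof of Claim]
Let $C$ be a cycle in a blow-up. If $C$ has at most one core vertex, then it is a copy of a cycle of $G$. Otherwise we use induction on the number of passages in $C$. If there are none, then $C$ lies in $G$.

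Suppose that $C$ has a passage of length $j$ from $x$ to $y$ through a copy of $Z_v$. Then $v$ realizes $(x,y,j)$. Let $A$ be the set of proper ancestors of $v$. For each child $w$ of the parent of $v$, consider $D_w$ together with the copies of the bags $Z_{v'}$ for which $v'$ is a proper descendant of $w$. These sets are pairwise disjoint, and all their outside neighbors in the blow-up lie in $A$. The graph $C-A$ has at most $d$ components, so $C$ meets at most $d$ of the sets $D_w$. As $v$ is free, some $w$ realizes $(x,y,j)$ and has $D_w$ disjoint from $C$. Rerouting the passage through $D_w$ gives a cycle of the same length with fewer passages.
\end{proof}

For a cycle $C$ of $G$, let $R(C)$ be the set of free vertices $v$ such that $C$ meets $D_v$, but meets no $D_w$ with $w$ a free proper descendant of $v$. The sets $D_v$ with $v\in R(C)$ are pairwise disjoint and non-adjacent, and $V(C)\cap D_v\subseteq Z_v$ for each of them. Thus we can \emph{lift} $C$: for every $v\in R(C)$ we move the vertices of $V(C)\cap D_v$ to their counterparts in a copy of $Z_v$. The result is a cycle that meets exactly $|R(C)|$ cells. By Claim~\ref{adm} and Observation~\ref{obs}(b), we have $|R(C)|\le a$.

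Let $U_v$ be the union of the bags that meet the path in $T$ from the root to $v$, so that $|U_v|\le db$. Every vertex of $C$ lies in the bag of the root or in some $U_v$ with $v\in R(C)$. Hence $R(C)$ confines $C$ to a set of at most $adb$ vertices. For a suitable $K\ge db+b!$, it follows that at most $Kn^{a-1}$ cycles have $|R(C)|<a$. Let $c_a$ be the number of cycles with $|R(C)|=a$. We may assume that $c_a>0$.

Let $n'\le n$ be the total size of the bags $Z_v$. Choose free vertices $v_1,\dots,v_m$ independently, each equal to $v$ with probability $|Z_v|/n'$. Form a template $F$ whose core is the subgraph of $G$ induced by $\bigcup_iU_{v_i}$ and whose cells are, for each $i$, a set of $b!/|Z_{v_i}|$ copies of $Z_{v_i}$, attached as in $F_G$. Every blow-up of $F$ is a subgraph of a blow-up of $F_G$, so $F$ is admissible. It has $s(F)=m\,b!$ and at most $Km$ vertices.

Let $I\subseteq\{1,\dots,m\}$ have size $a$. Each cycle $C$ with $|R(C)|=a$ and $R(C)=\{v_i:i\in I\}$ lifts to $\prod_{i\in I}b!/|Z_{v_i}|$ full cycles of $F$. Such a lift determines both $I$ and $C$. Therefore
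\[
\mathbb E f(F)\ge\binom ma\,a!\,c_a\left(\frac{b!}{n'}\right)^a,
\qquad\text{and so}\qquad
\gamma_m\ge\mathbb E\lambda(F)\ge\frac{(m)_a}{m^a}\cdot\frac{c_a}{n^a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Compare \eqref{low} with Lemma~\ref{key} and let $n\to\infty$. This shows that $\gamma(L)$ is finite and that
\begin{equation}\label{rate}
\gamma(L)\ge\gamma_m\ge\frac{(m)_a}{m^a}\gamma(L)\ge\left(1-\frac1m\binom a2\right)\gamma(L).
\end{equation}
Positivity is \eqref{g0}. Letting $m\to\infty$ in Lemma~\ref{key} gives $c(L,n)\le\gamma(L)n^a+Kn^{a-1}$. Finally, for large $n$ we take $m=\lceil\sqrt n\,\rceil$. Then \eqref{low} and \eqref{rate} give
\[
c(L,n)\ge\gamma_m(n-Km)^a\ge\gamma(L)n^a-O_L(n^{a-1/2}).\qedhere
\]
\end{proof}

\section{The value of the constant}

A passage is \emph{tight} if it has length $\ell$. If $k=a\ell$, then a full cycle consists of $a$ tight passages and has no core edges.

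\begin{proof}[Proof of Theorem~\ref{alg}]
Let $F$ be an admissible template with cells $Z_1,\dots,Z_p$, each with at most $K$ vertices. Let $N(i_1,\dots,i_a)$ be the number of cycles of a blow-up that meet $a$ prescribed distinct cells, which are copies of $Z_{i_1},\dots,Z_{i_a}$. These cycles lie within the $a$ cells and their attachments, so $N(i_1,\dots,i_a)\le K'$ for a computable constant $K'=K'(k)$. Put
\[
P(x)=\frac1{a!}\sum_{i_1,\dots,i_a}N(i_1,\dots,i_a)x_{i_1}\cdots x_{i_a},\qquad
\Lambda(F)=\max\Bigl\{P(x):x\ge0,\ \sum_i|Z_i|x_i=1\Bigr\}.
\]
Taking all $x_i$ equal shows that $\Lambda(F)\ge\lambda(F)$. Taking $\lfloor(n-|S|)x_i\rfloor$ copies of $Z_i$ shows that
\begin{equation}\label{Lam}
c(L,n)\ge\Lambda(F)n^a-O_F(n^{a-1}),
\end{equation}
so $\Lambda(F)\le\gamma(L)$. By \eqref{rate}, $\gamma(L)$ is the supremum of $\Lambda(F)$ over these templates, and we need only consider those with $\Lambda(F)\ge\gamma_0/2$.

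Fix such an $F$ and an optimal $x$. Delete the cells with $x_i=0$, and then the core vertices that are not attachments. This does not change $\Lambda(F)$. By Lagrange multipliers and Euler's identity, every remaining cell satisfies
\[
\partial_iP(x)=a|Z_i|\Lambda(F)\ge\gamma_0 .
\]
For a core vertex $u$, let $X_u$ be the sum of $x_i$ over the cells attached to $u$. Choose one such cell $Z_i$. A full cycle through a copy of $Z_i$ contains $u$, by Observation~\ref{obs}(c). As it has no core edges, one of its other $a-1$ cells is also attached to $u$. Since $\sum_jx_j\le1$, this gives
\[
\partial_iP(x)\le\frac{a-1}{(a-1)!}K'X_u\le K'X_u .
\]
Thus $X_u\ge\gamma_0/K'$ for every core vertex $u$. Observation~\ref{obs}(b) gives $\sum_uX_u\le a$, so the core has at most $aK'/\gamma_0$ vertices.

If two cells are copies of each other, then one of them can be deleted without changing $\Lambda(F)$. Hence $\gamma(L)$ is the maximum of $\Lambda(F)$ over a finite, computable list of templates. The estimate for $c(L,n)$ follows from \eqref{Lam} and Theorem~\ref{main}. Each $\Lambda(F)$ is the maximum of a rational polynomial on a rational simplex, so it is algebraic and computable by Tarski's quantifier elimination \cite{Ta}.
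\end{proof}

For Theorem~\ref{values} we need a result on weighted graphs and a lemma on tight passages.

\begin{theorem}[Lv, Gy\H ori, He, Salia, Tompkins and Zhu \cite{Lv}]\label{lv}
Let $a\ge3$, and give the edges of a simple graph non-negative weights $w(e)$ with sum $W$. Then the sum of $\prod_{e\in C}w(e)$ over all cycles $C$ of length $a$ is at most $(W/a)^a$.
\end{theorem}

\begin{lemma}\label{tight}
If two distinct tight passages of an admissible template share an inner vertex, then they have different pairs of ends. Moreover, there are positive integers $p,q,z$ with $p+q=\ell$ and $\ell/2\le z<\ell$ such that $2(p+z)$, $2(q+z)$ and $2(\ell+z)$ belong to $L$.
\end{lemma}

\begin{proof}
Suppose that both passages join $u$ to $v$. A common vertex has the same distance from $u$ along both, since otherwise there would be a passage shorter than $\ell$. So the two passages contain an even cycle shorter than $2\ell$, a contradiction.

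Thus one passage joins $u$ to $v$, and the other has an end $y\notin\{u,v\}$. Follow the second from $y$ until it first meets the first. This gives a tree with three legs, of lengths $p,q,z$, which end in $u,v,y$. By Observation~\ref{obs}(a), both $2(p+z)$ and $2(q+z)$ are in $L$. In particular $p+z\ge\ell$ and $q+z\ge\ell$, so $z\ge\ell/2$. Three copies of the tree contain a cycle of length $2(\ell+z)$.
\end{proof}

An \emph{ear} of a cycle $C$ is a path between two distinct vertices of $C$ that shares no edge and no inner vertex with $C$.

\begin{proof}[Proof of Theorem~\ref{values}]
We begin with \textbf{(a)}. The inequality is \eqref{g0}. Assume one of the two conditions for equality, and let $F$ be admissible. The conclusion of Lemma~\ref{tight} is then impossible. Under the first condition this is because $3\ell\le2(\ell+z)<4\ell$. Under the second, it would force $2(\ell+z)=k$ and $p+z=q+z=\ell$, and so $k=3\ell$. Thus tight passages are internally disjoint. If $w(uv)$ is the number of tight passages between $u$ and $v$, then
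\[
\sum_{uv}w(uv)\le s(F)/(\ell-1).
\]
When $k=a\ell$, Theorem~\ref{lv} now gives $\lambda(F)\le\gamma_0$.

It remains to consider $L=\{2\ell,k\}$ with $k>3\ell$ not divisible by $\ell$. Every passage has length $\ell$ or $k/2$. Since $k/2+(a-1)\ell>k$, the passages of a full cycle are tight. Let $H$ consist of the core and one tight passage, called a \emph{link}, for each pair with $w(uv)>0$. Give this link weight $w(uv)$. A cycle of $H$ is \emph{good} if it contains $a$ links. Then $f(F)$ is at most the sum, over the good cycles, of the product of the weights of their links.

A good cycle has length $k$ and fewer than $\ell$ core edges. It is determined by its links, as the symmetric difference of two distinct cycles has at least $2\ell$ edges.

Let $R$ be an ear in $H$ of a good cycle $C$, and let $Q_1,Q_2$ be the arcs of $C$ between its ends, with $|Q_1|\le|Q_2|$. Both $|R|+|Q_1|$ and $|R|+|Q_2|$ lie in $L$. So either
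\[
|R|=|Q_1|=\ell,\qquad\text{or}\qquad |Q_1|=|Q_2|=k/2\ \text{ and }\ |R|\in\{k/2,\,2\ell-k/2\}.
\]
Suppose that $R$ contains a link. In the first case $R$ is a link. So is $Q_1$, since otherwise $R\cup Q_2$ has $a+1$ links. This is impossible, as they have the same ends. Hence $|R|=|Q_1|=|Q_2|=k/2$. A path of length $k/2$ has at most $a/2$ links, so each $Q_i$ has exactly $a/2$. In particular $a$ is even and $k>4\ell$, and so every ear of $C$ has length at least $\ell$.

All the ears of $C$ that contain a link have the same ends. Indeed, suppose that two of them have different antipodal pairs of ends, $\{x,y\}$ and $\{x',y'\}$. If they are disjoint, they form a cycle longer than $k$ together with two arcs of $C$. If they meet, then there are ears from $x'$ to $x$ and from $x'$ to $y$. Then $x'$ has distance $\ell$ along $C$ from both $x$ and $y$, so $k=4\ell$, a contradiction.

Now let $C'\ne C$ be a good cycle that shares a link with $C$. It contains an ear $R$ as above. Any other ear of $C$ in $C'$ would have length at least $\ell$, so it would contain a link and have length $k/2$. This leaves no room for the shared link. Thus $C'$ is $R\cup Q_1$ or $R\cup Q_2$.

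Call two links equivalent if they lie on the same good cycles. We have shown that the links of a good cycle form either one class of size $a$, or two classes of size $a/2\ge2$. Form a simple weighted graph with one edge for each link on a good cycle. Arrange the classes of size $a$ as disjoint cycles, and those of size $a/2$ as internally disjoint paths between two fixed vertices. Distinct good cycles become distinct cycles of length $a$, so Theorem~\ref{lv} again gives $\lambda(F)\le\gamma_0$.

\smallskip
Next we prove \textbf{(b)}. Put $h=\ell/2$ and let $F$ be admissible. For a cell $Z$ and a core vertex $u$, take a largest family of tight passages through $Z$ that join $u$ to a common second end, and let $m_u(Z)$ be its size. Its members are internally disjoint by Lemma~\ref{tight}. Let $Y_u$ be the set of vertices at distance $1,\dots,h-1$ from $u$ along these passages. For one vertex $u$ with $m_u(Z)$ maximal, let $Y$ be the set of their midpoints. The sets $Y_u$ and $Y$ are pairwise disjoint, because there is no passage shorter than $2h$. As $Z$ has at most $a$ attachments,
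\[
|Z|\ge\max_um_u(Z)+(h-1)\sum_um_u(Z)\ge\Bigl(h-1+\frac1a\Bigr)\sum_um_u(Z).
\]
With $m_u=\sum_Zm_u(Z)$ we obtain
\begin{equation}\label{mass}
\frac1a\sum_um_u\le\frac{s(F)}{1+a(h-1)}.
\end{equation}

Each full cycle can be written in $2a$ ways as a sequence $u_1,P_1,\dots,u_a,P_a$ of core vertices and passages. Suppose that the sequence is given up to $u_i$, with $i<a$, and that $P_i$ can be chosen in the cell $Z$. By Observation~\ref{obs}(c), at most $a-i$ attachments of $Z$ differ from $u_1,\dots,u_i$. Summing over $Z$, there are at most $(a-i)m_{u_i}$ choices for $P_i$. There are at most $m_{u_a}$ choices for $P_a$. So the number of sequences that start at $u$ is at most $(a-1)!$ times the largest product $m_{u_1}\cdots m_{u_a}$ over distinct vertices with $u_1=u$.

Number the core vertices so that $m_1\ge m_2\ge\cdots$, padding with zeros if necessary. Summing over the starting vertex and using the AM--GM inequality,
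\[
2a\,f(F)\le(a-1)!\,m_1\cdots m_{a-1}\Bigl(am_a+\sum_{j>a}m_j\Bigr)
\le a!\,m_1\cdots m_{a-1}\sum_{j\ge a}m_j\le a!\Bigl(\frac1a\sum_jm_j\Bigr)^a .
\]
Together with \eqref{mass}, this proves the upper bound.

For equality, take $a$ paths of length $h$ with one common end, and let the other $a$ ends form the core. The only cell has $1+a(h-1)$ vertices. The blow-up with $t$ copies has all its cycle lengths in $\{2\ell,3\ell,\dots,a\ell\}$, and it has $\frac{(a-1)!}{2}(t)_a$ full cycles. Now let $t\to\infty$.
\end{proof}

\section{Short odd cycles}

In this section we prove Theorems~\ref{sharp} and~\ref{hard}. Both rely on chains of short odd cycles, which also appear in the work of Lam and Verstra\"ete \cite{LV}. We write $\mu(H)$ for the dimension of the cycle space of $H$ over $\mathbb F_2$.

\begin{lemma}\label{narrow}
Let $g$ and $r\ge0$ be integers with $g\ge3r+2$. Let $H$ be an $m$-vertex graph with all cycle lengths in $[2g,2g+r]$. Then $\mu(H)\le(m-1)/(g-1)$, and $H$ has at most $\binom{\mu(H)+1}2$ cycles.
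\end{lemma}

\begin{proof}
We use induction on the number of edges. By summing over blocks, we may assume that $H$ is $2$-connected. The statement is clear if $H$ is a cycle.

In a subdivision of $K_4$, the four subdivided triangles have the same total length as the three subdivided quadrilaterals. Since $8g>3(2g+r)$, the graph $H$ contains no such subdivision. Every simple graph of minimum degree at least three contains one \cite{Di2}, so suppressing the vertices of degree two in $H$ creates two parallel edges. One of them corresponds to a path $R$ of length at least $g$ whose inner vertices have degree two. Deleting these vertices reduces $\mu$ by one and $m$ by at least $g-1$. It remains to show that at most $\mu(H)$ cycles contain $R$.

Let $x,y$ be the ends of $R$, and let $R\cup Q$ and $R\cup Q'$ be two such cycles. The paths $Q,Q'$ have length at most $g+r$, and their symmetric difference has at least $2g$ edges. So they share at most $r$ edges, and each has length at least $g-r\ge2r+2$. If $w$ is a common vertex, then they agree from $x$ to $w$ or from $w$ to $y$, since otherwise their total length would be at least $4g$. Thus $w$ is within distance $r$ of an end of $Q$ along $Q$. It follows that the $(r+1)$st edge of $Q$ lies on no other cycle through $R$. Hence the cycles through $R$ are linearly independent.
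\end{proof}

An \emph{odd cube of dimension $t$} is a set $\{b+\sum_{i\in I}e_i:I\subseteq\{1,\dots,t\}\}$, where the \emph{generators} $e_i$ are odd integers, not necessarily distinct. By changing $b$ we may take the generators to be positive. For a finite set $A$ of integers, $\dim A$ is the largest dimension of an odd cube in $A$. The sets $L$ in this section have the form
\begin{equation}\label{form}
L=L_0\cup(2\ell+A),\qquad L_0\subseteq\{3,5,7,\dots\}\cap[3,\delta],\qquad 0\in A\subseteq[0,\delta],
\end{equation}
where $\delta\ge3$ and $\ell\ge10\delta^2$. In particular $a=2$.

A cycle is \emph{short} if its length is in $L_0$, and \emph{long} otherwise. For a long cycle $C$, let $\tau(C)$ be the number of short cycles that share an edge with $C$. Let $G^*$ be obtained from $G$ by contracting all the edges of the short cycles.

\begin{lemma}\label{contract}
Let $L$ satisfy \eqref{form}, and let $G$ be an $n$-vertex $L$-cycle graph with $t$ short cycles.

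\textbf{(a)} For a long cycle $C$, the symmetric difference of $C$ with any set of short cycles that share an edge with $C$ is a long cycle. Moreover, $\tau(C)\le\dim A$.

\textbf{(b)} The graph $G^*$ has at most $n-2t$ vertices, and its cycles are the images of the long cycles of $G$. The image of $C$ has length at least $2\ell-\delta^2$, and it is the image of exactly $2^{\tau(C)}$ long cycles.
\end{lemma}

\begin{proof}
The short cycles are pairwise edge-disjoint. Otherwise the union of two of them would contain three internally disjoint paths with the same ends, and hence an even cycle of length at most $2\delta$.

An ear of $C$ of length less than $2\delta$ forms two cycles with the arcs of $C$. Their total length is less than $4\ell$, so one of them is short. By edge-disjointness, a short cycle that shares an edge with $C$ therefore consists of one ear and one arc. The ears of two such cycles have no common inner vertex. Indeed, their union would otherwise contain an ear of length less than $2\delta$ that uses edges of both, and this ear would lie on a short cycle. The arcs are edge-disjoint, so we can exchange any set of them for the corresponding ears. Each exchange changes the length by an odd number of absolute value less than $\delta$, so the cycle remains long. The resulting lengths form an odd cube of dimension $\tau(C)$ in $2\ell+A$. This proves (a).

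Since $\dim A\le\delta$, a long cycle has at most $\delta^2$ edges in short cycles. So the union of the short cycles contains no other cycle, and contracting it removes at least $2t$ vertices. Every cycle of $G^*$ extends to a long cycle of $G$, and hence has length at least $2\ell-\delta^2$. The image of a long cycle is a closed trail with fewer than twice as many edges as this, so it is a cycle. Finally, if the long cycles $C$ and $C'$ have the same image, then their symmetric difference is a union of short cycles. Each of these shares an edge with $C$, as it cannot be contained in $C'$. Together with (a), this gives the number of preimages.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
For the lower bound, take a core consisting of a vertex $v$ and $m$ triangles that share a single vertex $u\ne v$. For each triangle, add a passage of length $\ell$ from $v$ to a vertex of the triangle other than $u$. This template is admissible, with $f=4\binom m2$ and $s=m(\ell-1)$. Hence $\gamma(L)\ge2/(\ell-1)^2$, and Theorem~\ref{main} gives $c(L,n)\ge2n^2/(\ell-1)^2-O_L(n^{3/2})$.

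For the upper bound, note that \eqref{form} holds with $\delta=4$ and $A=\{0,2,3,4\}$, and that $\dim A=2$. First let $G$ be a $2$-connected $L$-cycle graph with $n$ vertices and $t$ triangles. By Lemma~\ref{contract}, each cycle of $G^*$ has a preimage $C$ that uses at most one edge of every triangle. If $\tau(C)\ge1$, then $|C|$ and $|C|+1$ are both in $L$, so $|C|\ge2\ell+2$. Thus in every case the image has length $|C|-\tau(C)\ge2\ell$. We may apply Lemma~\ref{narrow} to $G^*$ with $g=\ell$ and $r=4$.

Put $\mu=\mu(G^*)$. Let $G_0$ be obtained from $G$ by deleting the edges of all triangles, and let $c_0$ be its number of cycles. Each of these has $\tau=0$. Hence $\mu\le(n-2t)/(\ell-1)$, and the number of cycles of $G$ is at most
\begin{equation}\label{count}
t+4\binom{\mu+1}2-3c_0 .
\end{equation}

We now bound $c_0$ from below. Deleting an edge from a $2$-connected graph leaves a chain of blocks between the ends of that edge. In a block with a long cycle, any two vertices are joined by a path of length at least $\ell$: connect them to the cycle by Menger's theorem and follow the longer arc. As no cycle is longer than $3\ell$, at most two blocks of the chain contain a long cycle. Deleting the $3t$ edges one at a time, we see that $G_0$ has at most $3t+1$ blocks that are $2$-connected.

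A $2$-connected graph $B$ has at least $\binom{\mu(B)+1}2$ cycles. Indeed, by Menger's theorem every cycle that avoids a given edge is the sum of two cycles through it, so at least $\mu(B)$ cycles contain that edge. Now use induction along an ear-decomposition. By convexity,
\[
c_0\ge\frac{\mu(G_0)^2}{2(3t+1)},\qquad\text{where}\quad\mu(G_0)\ge\mu(G)-3t\ge\mu-3t .
\]

If $t\ge\sqrt n$ or $\mu\le n/(2\ell-2)$, then $2\mu^2\le2n^2/(\ell-1)^2-\Omega_L(n^{3/2})$. Otherwise $c_0=\Omega_L(n^{3/2})$ for large $n$. So for some $\eta=\eta(\ell)>0$, the expression \eqref{count} is at most
\[
\frac{2(n-1)^2}{(\ell-1)^2}-\eta n^{3/2}+O_L(n).
\]
For an arbitrary $L$-cycle graph, sum this bound over its $2$-connected blocks. Their orders $n_i$ satisfy $\sum(n_i-1)\le n$. If some $n_i\ge n/2$, then the sum is at most $2n^2/(\ell-1)^2-\eta(n/2)^{3/2}+O_L(n)$. Otherwise it is at most $n^2/(\ell-1)^2+O_L(n)$.
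\end{proof}

The next lemma shows that $\gamma(L)$ detects the dimension of any given set.

\begin{lemma}\label{cube}
Let $B$ be an integer and let $A_0\subseteq\{0,\dots,B\}$ have $\dim A_0=t\ge1$. Put $\delta=2B+1$, $\ell=10\delta^2$ and
\[
L=\{3,5,\dots,\delta\}\cup\{2\ell\}\cup(2\ell+B+1+A_0).
\]
Then $2^t/(4\ell^2)\le\gamma(L)\le2^t/\ell^2$.
\end{lemma}

\begin{proof}
The set $L$ has the form \eqref{form} with $A=\{0\}\cup(B+1+A_0)$. An odd cube in $A$ that contains $0$ has dimension at most one, since $2(B+1)>\delta$. So $\dim A=t$. Apply Lemma~\ref{contract}, and then Lemma~\ref{narrow} with $g=\ell-\delta^2$ and $r=2\delta^2+\delta$. As $g-1\ge0.8\ell$, we get
\[
c(L,n)\le\frac{2^tn^2}{2(0.8\ell)^2}+O_L(n),
\]
which gives the upper bound.

For the lower bound, take an odd cube in $A_0$ with least element $b$ and positive generators $e_1,\dots,e_t$. Take a cycle of length $2\ell+B+1+b$, and let the cells be the interiors of two edge-disjoint subpaths of length $\ell$. Choose $t\le B$ of the remaining edges, and add to the core a new path of length $e_i+1$ parallel to the $i$th of them. The cycle lengths in the blow-ups are $2\ell$, $e_i+2$ and $2\ell+B+1+b+\sum_{i\in I}e_i$. So the template is admissible, and it has $f=2^t$ and $s=2(\ell-1)$.
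\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
We reduce from the NP-complete problem \cite{Ka} of deciding whether a graph $\Gamma$ on $\{1,\dots,N\}$ has a clique of size $h$, where $3\le h\le N$. We use a Sidon set of the usual quadratic type. Put
\[
\sigma_v=v+(2N+1)v^2,\qquad W=2\sigma_N,\qquad X=hW+1,\qquad d_v=X+2\sigma_v .
\]
The numbers $d_v$ are odd. The sum $d_u+d_v$ determines $u+v$ and $u^2+v^2$, and hence the multiset $\{u,v\}$.

For $0\le i\le h$, let \emph{level $i$} be the set of integers in $[iX,iX+iW]$ that have the same parity as $i$. These intervals are disjoint. Let $A_1$ consist of $0$, the numbers $d_v$, the sums $d_u+d_v$ over the edges $uv$ of $\Gamma$, and all of the levels $3,\dots,h$.

A clique of size $h$ gives an odd cube of dimension $h$ in $A_1$. Conversely, in an odd cube in $A_1$, adding a positive generator always raises the level. So $\dim A_1\le h$. In a cube of dimension $h$ the least element must be $0$, every positive generator $e_i$ is in level $1$, and every sum $e_i+e_j$ with $i\ne j$ is in level $2$. Then $e_i=d_{v_i}$ for vertices $v_i$ that form a clique. Thus $\dim A_1=h$ if $\Gamma$ has a clique of size $h$, and $1\le\dim A_1\le h-1$ otherwise.

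To widen the gap, fix a positive integer $q$, put $M=2\max A_1+1$, and let $A_0$ be the set of numbers $\sum_{j=0}^{q-1}M^jx_j$ with all $x_j\in A_1$. We claim that $\dim A_0=q\dim A_1$. As $M$ is odd, combining cubes in the $q$ digits gives the lower bound.

For the upper bound, let $y_I=b+\sum_{i\in I}e_i$ be the elements of an odd cube in $A_0$. Adding two members of $A_0$ in base $M$ causes no carries. So the identities $y_{I\cup\{i\}}+y_\emptyset=y_I+y_{\{i\}}$ for $i\notin I$ hold digit by digit, and each digit of $y_I$ is an affine function of the indicator vector of $I$. Every index $i$ has an odd coefficient in some digit. The indices with an odd coefficient in a given digit generate an odd cube in $A_1$, so there are at most $\dim A_1$ of them. This proves the claim.

Let $L$ be given by Lemma~\ref{cube} with $B=\max A_0$. For fixed $q$, its elements are bounded by a polynomial in $N$, and it can be written down in polynomial time. We have $\gamma(L)\ge2^{qh}/(4\ell^2)$ if $\Gamma$ has a clique of size $h$, and $\gamma(L)\le2^{q(h-1)}/\ell^2$ otherwise. The ratio of these bounds is $2^{q-2}$, and $q$ is arbitrary.
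\end{proof}

\section{Final remarks and open problems}

Theorem~\ref{main} gives the asymptotics of $c(L,n)$ for every fixed $L$ with an even element, and its error term is optimal. When $\ell$ does not divide $k$, however, we have in general expressed $\gamma(L)$ only as a supremum with an explicit rate of convergence. We do not know whether it is always algebraic. The proof of Theorem~\ref{alg} cannot extend as it stands: for the sets in Theorem~\ref{sharp}, no single template is asymptotically optimal, since its blow-ups would give an error of $O_L(n)$.

Both Theorem~\ref{sharp} and Theorem~\ref{hard} use odd cycles shorter than $2\ell$. Is the error always $O_L(n^{a-1})$ when the smallest element of $L$ is even? It would also be interesting to find the largest value of $\gamma(L)$ for given $k$ and $\ell$ in the cases not covered by Theorem~\ref{values}(b).

\end{document}
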